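\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{Span}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

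\begin{document}

\title[Anosov representations and convex cocompactness]{Anosov representations and convex cocompact actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Zimmer's characterization of Anosov representations by convex cocompact actions on properly convex domains. In one direction, a compact fundamental set is obtained by choosing the shortest vector in each orbit. In the other, the singular value gap comes from iterating one inclusion between order intervals of a cone. Neither argument uses irreducibility or Zariski density.
\end{abstract}

\maketitle

\section{Introduction}

A discrete subgroup of a semisimple Lie group is classically called convex cocompact when it acts cocompactly on a non-empty closed convex subset of the symmetric space. Rank one groups contain many such subgroups, but in a simple group of higher rank the Zariski dense ones are all lattices \cite{KL,Q}. The accepted substitute is the class of Anosov representations, due to Labourie \cite{L} and Guichard--Wienhard \cite{GW}. Their definition is dynamical. Zimmer \cite{Z} and, independently, Danciger--Gu\'eritaud--Kassel \cite{DGK} showed that convexity returns if one works in real projective space.

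We follow Zimmer's formulation. A boundary point of a properly convex domain $\Omega$ is a \emph{$C^1$ point} if it lies on only one supporting hyperplane. It is \emph{extreme} if it lies on no open segment of $\partial\Omega$.

\begin{definition}\cite[Definition 1.8]{Z}
Let $\Omega\subset\Pb(V)$ be a properly convex domain. A discrete subgroup of $\Aut(\Omega)$ is \emph{regular convex cocompact} if it preserves, and acts cocompactly on, a non-empty closed convex set $\Cc\subset\Omega$ such that $\overline{\Cc}\cap\partial\Omega$ consists of $C^1$ extreme points of $\Omega$.
\end{definition}

Our aim is a simple proof of the main theorem of \cite{Z}, in the following form.

\begin{theorem}[see Section~\ref{sec:main}]\label{thm:main}
Suppose $G$ is a connected semisimple Lie group with finite center and $P$ is a proper parabolic subgroup. There is an irreducible representation $\phi:G\to\PSL(V)$, with $V$ real and finite dimensional, such that for every word hyperbolic group $\Gamma$ and every representation $\rho:\Gamma\to G$ the following are equivalent:
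\begin{enumerate}
\item $\rho$ is $P$-Anosov,
\item $\phi\circ\rho$ has finite kernel, and its image is a regular convex cocompact subgroup of $\Aut(\Omega)$ for some properly convex domain $\Omega\subset\Pb(V)$.
\end{enumerate}
If $P$ contains no simple factor of $G$, then $\phi$ has finite kernel.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.10]{Z}, $\rho$ is assumed to be Zariski dense with finite kernel, and (2) does not mention the kernel. When $P$ contains no simple factor of $G$, for instance when $G$ is simple, Theorem~\ref{thm:main} contains that statement verbatim. In general it is the kernel of $\phi\circ\rho$ that has to be finite. This is used implicitly in \cite{Z}, and Example~\ref{ex:kernel} shows that no choice of $\phi$ avoids it.
\end{remark}

\subsection{Projective Anosov representations}

A representation into $\PGL(V)$ is \emph{projective Anosov} if it is Anosov with respect to the stabilizer of a line. As in \cite{Z}, a result of Guichard and Wienhard reduces Theorem~\ref{thm:main} to two statements about this case. They appear for irreducible representations in \cite[Theorems 1.27 and 1.22]{Z}, and in general in \cite[Theorems 1.4 and 1.15]{DGK}.

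\begin{theorem}[see Section~\ref{sec:forward}]\label{thm:forward}
Suppose $\Gamma$ is word hyperbolic and $\rho:\Gamma\to\PGL(V)$ is projective Anosov. If $\rho(\Gamma)$ preserves a properly convex domain, then $\rho$ has finite kernel and $\rho(\Gamma)$ is a regular convex cocompact subgroup of $\Aut(\Omega)$ for some properly convex domain $\Omega\subset\Pb(V)$.
\end{theorem}

\begin{theorem}[see Section~\ref{sec:converse}]\label{thm:converse}
Suppose $\Gamma$ is word hyperbolic and $\rho:\Gamma\to\Aut(\Omega)$ has finite kernel and regular convex cocompact image. Then $\rho$ is projective Anosov.
\end{theorem}

For many groups the invariant domain in Theorem~\ref{thm:forward} always exists. The next result is not needed for Theorem~\ref{thm:main}. We include it because, with Theorem~\ref{thm:forward}, it gives the other principal result of \cite{Z}.

\begin{theorem}[see Section~\ref{sec:domain}]\label{thm:domain}
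Suppose $\Gamma$ is word hyperbolic and $\partial\Gamma$ is non-empty, connected, and not a circle. Then every projective Anosov representation of $\Gamma$ preserves a properly convex domain.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.25]{Z} the hypothesis is that $\Gamma$ is non-elementary and not commensurable (finite kernels being allowed) to a non-trivial free product or a closed hyperbolic surface group. By Selberg's lemma, Stallings' theorem \cite{St}, and the convergence group theorem \cite{T,G}, this implies the condition on $\partial\Gamma$.
\end{remark}

\subsection{Comparison with earlier proofs}

The main difficulty in Theorem~\ref{thm:forward} is cocompactness. Zimmer first shows that orbits of word geodesics stay near projective segments, and then inducts on the number of limit points in a convex combination. Danciger, Gu\'eritaud, and Kassel \cite[Section 8]{DGK} use uniform expansion at the limit set, following Sullivan and Kapovich--Leeb--Porti; see \cite{K} for a sketch. (They also obtain a strictly convex $C^1$ domain, which we do not.) Here we only need to know that the group can shorten every vector over the limit set. The unit vectors that cannot be shortened then form a compact fundamental set. No metric on $\Omega$ and no uniform estimate is involved, and the same shortening sequence proves extremality.

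This fundamental set is a Dirichlet domain in the style of Selberg \cite{Se}. The principle that such a domain avoids conical limit points is classical for Kleinian groups \cite{BM}. Davalo and Riestenberg \cite{DR} have used it to study the finite-sidedness of Dirichlet domains of Anosov subgroups.

For Theorem~\ref{thm:converse}, both earlier proofs construct boundary maps and then obtain the exponential estimate from a general criterion: \cite[Proposition 4.10]{GW} in \cite{Z}, and a criterion from \cite{GGKW} in \cite{DGK}. We prove the estimate directly from Lemma~\ref{lem:contract}, using neither hyperbolicity, nor boundary maps, nor the $C^1$ condition. Estimates of this kind go back to Benoist \cite{B} for divisible domains, and Islam and Weisman \cite{IW} proved one along Morse geodesics. The order-theoretic view of the Hilbert metric is Birkhoff's \cite{Bi}. We have not seen Lemma~\ref{lem:contract} elsewhere.

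The representation $\phi$ is a symmetric square, as in \cite{Z}; see also \cite{ZZ}. We apply the Guichard--Wienhard reduction to the square itself, so no boundary maps have to be descended from it. The proof of Theorem~\ref{thm:domain} is a variant of the arguments in \cite[Section 3.1]{Z}, \cite[Proposition 2.8]{CT}, and \cite[Proposition 5.3]{IZ}.

\section{Preliminaries}

\subsection{Notation}

Throughout, $V$ is a Euclidean space of dimension at least two, with closed unit ball $B$. Elements of $\PGL(V)$ are represented by matrices of determinant $\pm1$, with singular values $\norm{g}=\sigma_1(g)\ge\sigma_2(g)\ge\cdots$. For $u\in V$ and $f\in V^*$, we write $u\otimes f$ for the map $v\mapsto f(v)u$. Word length in $\Gamma$ is denoted by $\abs{\gamma}$. Once a lift of $\rho$ is fixed, we abbreviate $\rho(\gamma)$ to $\gamma$.

\subsection{Cones and order intervals}

A \emph{proper cone} is a closed convex cone $K\subset V$ that has non-empty interior and contains no line. Its dual $K^*=\{f\in V^*: f\ge0\text{ on }K\}$ is also proper. The properly convex domains are exactly the sets $\Omega=\Pb(\Int K)$. Each element of $\Aut(\Omega)$ has a unique lift of determinant $\pm1$ that preserves $K$, and we always use this lift.

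Write $u\le v$ when $v-u\in K$. The \emph{order interval} of $v\in K$ is the symmetric convex set
\[
I(v)=\{w\in V: -v\le w\le v\}.
\]

\begin{observation}\label{obs:cone}
Let $K$ be a proper cone and let $g\in\GL(V)$ satisfy $gK=K$.
\begin{enumerate}
\item $gI(v)=I(gv)$, and $I(u)\subset I(v)$ when $0\le u\le v$.
\item There is $\kappa>0$ with $I(v)\subset\kappa\norm{v}B$ for all $v\in K$.
\item If $v\in\Int K$, then $\epsilon B\subset I(v)$ for some $\epsilon>0$, and $\norm{gv}\ge\frac{\epsilon}{\kappa}\norm{g}$.
\item Let $v\in\partial K\setminus\{0\}$. Then $[v]$ is extreme if and only if $I(v)\subset\Rb v$. It is a $C^1$ point if and only if the elements of $K^*$ vanishing at $v$ form a single ray.
\end{enumerate}
\end{observation}

\begin{proof}
For (2), choose a basis of $V^*$ inside $K^*$ and note that $\abs{f(w)}\le f(v)$ for $f\in K^*$ and $w\in I(v)$. The inequality in (3) holds because $\epsilon gB\subset I(gv)$. The rest restates the definitions.
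\end{proof}

\subsection{The Hilbert metric}

For $u,v\in\Int K$, the Hilbert distance is
\begin{equation}\label{eq:hilbert}
d_\Omega([u],[v])=\tfrac12\log\min\{t/s : s,t>0,\ su\le v\le tu\}.
\end{equation}
It is a proper metric for which segments are geodesics, and $\Aut(\Omega)$ acts properly by isometries. It is used only in Section~\ref{sec:converse}.

\subsection{Two facts about Anosov representations}

Neither fact involves convexity. The first lists the standard properties of a projective Anosov representation, and can be taken as the definition.

\begin{theorem}[{\cite[Theorems 1.3 and 5.3]{GGKW}; see also \cite{KLP1}}]\label{thm:def}
Let $\Gamma$ be word hyperbolic. A representation $\rho:\Gamma\to\PGL(V)$ is projective Anosov if and only if there are continuous equivariant maps $\xi:\partial\Gamma\to\Pb(V)$ and $\eta:\partial\Gamma\to\Pb(V^*)$, and constants $\alpha,\beta>0$, such that:
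\begin{enumerate}
\item[(A1)] $\eta(y)$ vanishes on $\xi(x)$ if and only if $x=y$;
\item[(A2)] if $\gamma_n\to x\in\partial\Gamma$ and $\gamma_n^{-1}\to y\in\partial\Gamma$, then $\rho(\gamma_n)\to\xi(x)\otimes\eta(y)$ in $\Pb(\End(V))$;
\item[(A3)] $\log\dfrac{\sigma_1}{\sigma_2}(\rho(\gamma))\ge\alpha\abs{\gamma}-\beta$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
Applied to the powers of one element, (A2) says that $\xi$ and $\eta$ are dynamics-preserving, and (A3) gives the eigenvalue gap. This recovers the definition used in \cite{Z}.

When $\rho$ is irreducible and $\Gamma$ is non-elementary, (A2) has a short proof, as in \cite[Section 2.5]{Z}. A subsequential limit $T$ of $\rho(\gamma_n)$ has rank one by (A3). Some $z\ne y$ has $\xi(z)\not\subset\ker T$, so the image of $T$ is $\lim\xi(\gamma_nz)=\xi(x)$. The kernel is found dually.
\end{remark}

\begin{theorem}[{Guichard--Wienhard \cite[Proposition 4.3]{GW}}]\label{thm:GW}
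Let $\phi:G\to\SL(V)$ be an irreducible representation of a semisimple Lie group, and let $V=\ell\oplus H$ with $\ell$ a line. Suppose the stabilizers of $\ell$ and $H$ in $G$ are opposite parabolic subgroups $P$ and $P^-$. Then a representation $\rho$ of a word hyperbolic group into $G$ is $P$-Anosov if and only if $\phi\circ\rho$ is projective Anosov.
\end{theorem}

\section{Anosov representations act convex cocompactly}\label{sec:forward}

In this section we prove Theorem~\ref{thm:forward}. Fix a projective Anosov representation $\rho$ that preserves a domain $\Pb(\Int K_0)$, and lift it to preserve the proper cone $K_0$. Since the determinants are $\pm1$, (A3) gives $\norm{\rho(\gamma)}\to\infty$ as $\abs{\gamma}\to\infty$. So $\rho$ has finite kernel and discrete image.

\subsection{Lifting the boundary maps}

Suppose $\gamma_n\to x$ and $\gamma_n^{-1}\to y$. By (A2), a subsequential limit of $\rho(\gamma_n)/\norm{\rho(\gamma_n)}$ has the form $u\otimes f$, with unit vectors $u\in\xi(x)$ and $f\in\eta(y)$. It maps $K_0$ into $K_0$, so after changing both signs if necessary, $u\in K_0$ and $f\in K_0^*$.

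Every point of $\partial\Gamma$ occurs both as such an $x$ and as such a $y$. Hence $\xi(x)$ and $\eta(x)$ have unique unit representatives $u_x\in K_0$ and $f_x\in K_0^*$. By uniqueness they depend continuously on $x$, and
\begin{equation}\label{eq:limit}
\frac{\rho(\gamma_n)}{\norm{\rho(\gamma_n)}}\longrightarrow u_x\otimes f_y
\qquad\text{whenever }\gamma_n\to x\text{ and }\gamma_n^{-1}\to y.
\end{equation}

\subsection{The domain}

Choose $o\in\Int K_0$ and a basis $\mathcal B\subset\Int K_0^*$ of $V^*$. Define
\begin{align*}
X&=\{\gamma o/\norm{\gamma o}:\gamma\in\Gamma\}\cup\{u_x:x\in\partial\Gamma\},\\
F&=\{f\circ\gamma/\norm{f\circ\gamma}:f\in\mathcal B,\ \gamma\in\Gamma\}\cup\{f_x:x\in\partial\Gamma\}.
\end{align*}
These sets are compact by \eqref{eq:limit}, and they are $\Gamma$-invariant up to positive scalars. Their orbit points are interior to $K_0$ and $K_0^*$ respectively. So (A1) gives, for $u\in X$ and $f\in F$,
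\begin{equation}\label{eq:positive}
f(u)>0\quad\text{unless }(u,f)=(u_x,f_x)\text{ for some }x\in\partial\Gamma.
\end{equation}

Let $K=\{v:f(v)\ge0\text{ for all }f\in F\}$. This is an invariant proper cone, because it contains $K_0$ and $F$ spans $V^*$. Since $F$ is compact, $\Int K$ is defined by the corresponding strict inequalities. Let $L$ be the set of non-negative linear combinations of elements of $X$, and put
\[
\Omega=\Pb(\Int K),\qquad \Cc=\Pb(L)\cap\Omega .
\]
Each of $X$ and $F$ is compact and lies in an open half-space, so each generates a closed convex cone. Thus $L$ is closed, and by duality $K^*$ consists of the non-negative combinations of elements of $F$. The set $\Cc$ is non-empty, convex, invariant, and closed in $\Omega$.

\begin{lemma}\label{lem:C1}
With the notation above, the unit vectors in $L\setminus\Int K$ are the vectors $u_x$, and each $\xi(x)$ is a $C^1$ point of $\Omega$.
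\end{lemma}

\begin{proof}
By \eqref{eq:positive}, a positive combination of elements of $X$ is killed by some $f\in F$ exactly when it involves only a single $u_x$. Likewise a positive combination of elements of $F$ kills $u_x$ exactly when it involves only $f_x$.
\end{proof}

\subsection{Cocompactness and extremality}

Both properties follow from the fact that limit points are conical.

\begin{lemma}\label{lem:conical}
With the notation above, for each $x\in\partial\Gamma$ there are $y\in\partial\Gamma$ and a sequence $\gamma_n\to x$ with $\gamma_n^{-1}\to y$ such that $\norm{\rho(\gamma_n)}\norm{\gamma_n^{-1}u_x}$ is bounded.
\end{lemma}

\begin{proof}
Take $\gamma_n$ along a geodesic ray from the identity to $x$. Pass to a subsequence so that $\gamma_n^{-1}\to y$ and $z_n:=\gamma_n^{-1}x\to z$. The translated ray joins $\gamma_n^{-1}$ to $z_n$ through the identity, so $y\ne z$. Write $\gamma_n^{-1}u_x=t_nu_{z_n}$ with $t_n>0$. Then by \eqref{eq:limit} and (A1),
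\[
\frac{u_x}{t_n\norm{\rho(\gamma_n)}}=\frac{\rho(\gamma_n)}{\norm{\rho(\gamma_n)}}\,u_{z_n}\longrightarrow f_y(u_z)\,u_x\ne0. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cocompact}
With the notation above, $\Gamma$ acts cocompactly on $\Cc$.
\end{lemma}

\begin{proof}
Consider the compact set
\[
D=\{v\in L:\norm{v}=1\text{ and }\norm{\gamma v}\ge1\text{ for all }\gamma\in\Gamma\}.
\]
It contains no $u_x$, since $\gamma_n^{-1}u_x\to0$ in Lemma~\ref{lem:conical}. So $\Pb(D)\subset\Cc$ by Lemma~\ref{lem:C1}. If $v\in L\cap\Int K$, then $\norm{\gamma v}\to\infty$ as $\abs{\gamma}\to\infty$, by Observation~\ref{obs:cone}(3). Hence the orbit of $v$ has a shortest vector, and its normalization lies in $D$. Thus $\Cc=\Gamma\cdot\Pb(D)$.
\end{proof}

\begin{lemma}\label{lem:extreme}
With the notation above, each $\xi(x)$ is an extreme point of $\Omega$.
\end{lemma}

\begin{proof}
Form order intervals with respect to $K$. Let $w\in I(u_x)$ and take $\gamma_n$ from Lemma~\ref{lem:conical}. Since $\gamma_n^{-1}w\in I(\gamma_n^{-1}u_x)$, the vectors $w_n=\norm{\rho(\gamma_n)}\gamma_n^{-1}w$ are bounded, by Observation~\ref{obs:cone}(2). The map $\rho(\gamma_n)/\norm{\rho(\gamma_n)}$ sends $w_n$ to $w$ and converges to $u_x\otimes f_y$. So $w\in\Rb u_x$.
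\end{proof}

Since $\overline\Cc\cap\partial\Omega\subset\xi(\partial\Gamma)$ by Lemma~\ref{lem:C1}, this completes the proof of Theorem~\ref{thm:forward}.

\section{Regular convex cocompact actions are Anosov}\label{sec:converse}

In this section we prove Theorem~\ref{thm:converse} by verifying (A1)--(A3). Write $\Omega=\Pb(\Int K)$, let $\Cc$ be the set in the definition of regular convex cocompactness, and let $L\subset K$ be the closed convex cone over $\overline\Cc$. Fix a unit vector $o\in L\cap\Int K$. By cocompactness there is a compact set $Q\subset L\cap\Int K$ such that every vector of $L\cap\Int K$ can be moved into $Q$ by an element of $\Gamma$ and a positive scalar.

\subsection{The singular value gap}

\begin{lemma}\label{lem:contract}
With the notation above, there is $\lambda\in(0,1)$ such that
\[
I(b+\lambda a)\subset\Rb b+\tfrac12 I(b+a)
\]
for all $a\in L\cap\Int K$ and $b\in L$ with $\lambda a\not\le b$.
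\end{lemma}

\begin{proof}
Otherwise there are $\lambda_n\to0$, pairs $a_n,b_n$ with $b_n-\lambda_na_n\notin K$, and vectors
\[
w_n\in I(b_n+\lambda_na_n)\setminus\bigl(\Rb b_n+\tfrac12I(b_n+a_n)\bigr).
\]
These conditions are invariant under $\Gamma$ and positive scalars, so we may assume $a_n+b_n\in Q$. Then $a_n,b_n,w_n$ lie in $I(a_n+b_n)$ and so are bounded. Pass to a subsequence along which they converge to $a,b,w$.

We have $b\in L$, and $b=\lim(b_n-\lambda_na_n)\notin\Int K$. So either $b=0$ or $[b]$ is extreme, and in both cases $I(b)\subset\Rb b$. Since $w\in I(b)$, we can write $w=tb$. Then $w_n-tb_n\to0$, while $a_n+b_n\to a+b\in\Int K$. Hence $w_n-tb_n\in\frac12I(a_n+b_n)$ for large $n$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:gap}
With the notation above, there are $\alpha,\beta>0$ such that
\[
\log\frac{\sigma_1(g)}{\sigma_2(g)}\ge\alpha\, d_\Omega([o],[go])-\beta\qquad\text{for all }g\in\rho(\Gamma).
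\]
\end{proposition}

\begin{proof}
Fix $\epsilon>0$ with $\epsilon B\subset I(o)$. Put $b=go/\norm{go}$, and let $n\ge0$ be the least integer with $\lambda^{n+1}o\le b$. Since also $b\le\epsilon^{-1}o$, Equation~\eqref{eq:hilbert} gives
\[
2d_\Omega([o],[go])\le(n+1)\log(1/\lambda)+\log(1/\epsilon).
\]
By minimality of $n$, Lemma~\ref{lem:contract} applies with $a=o,\lambda o,\dots,\lambda^{n-1}o$. Therefore
\[
\frac{\epsilon}{\norm{g}}\,gB\subset I(b)\subset I(b+\lambda^no)\subset\Rb b+2^{-n}I(b+o)\subset\Rb b+2^{1-n}\kappa B .
\]
Let $\pi$ be the orthogonal projection onto $b^\perp$. As $g-\pi g$ has rank at most one,
\[
\sigma_2(g)\le\norm{\pi g}\le 2^{1-n}\kappa\epsilon^{-1}\sigma_1(g).
\]
Combining this with the first inequality proves the proposition.
\end{proof}

By the \v{S}varc--Milnor lemma \cite[I.8.19]{BH}, the orbit map $\Gamma\to(\Cc,d_\Omega)$ is a quasi-isometry. So Proposition~\ref{prop:gap} gives (A3).

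\begin{remark}
By \cite{KLP2,BPS}, condition (A3) alone implies that a finitely generated group is word hyperbolic and that $\rho$ is projective Anosov. A reader who takes (A3) as the definition can therefore go on to Section~\ref{sec:main}. We do not rely on that result, and we check (A1) and (A2) by the usual argument, as in \cite{B,Z,DGK}.
\end{remark}

\subsection{The boundary maps}

Being quasi-isometric to $\Gamma$, the geodesic space $(\Cc,d_\Omega)$ is hyperbolic with Gromov boundary $\partial\Gamma$. By extremality,
\begin{equation}\label{eq:segment}
(p,q)\subset\Omega\qquad\text{for all distinct }p,q\in\overline\Cc\cap\partial\Omega .
\end{equation}

Consider sequences $p_n,q_n$ in $\Cc$ that leave every compact set and converge both in $\overline\Cc$ and in $\Cc\cup\partial\Gamma$. Their limits in $\partial\Gamma$ agree if and only if the geodesics $[p_n,q_n]$ leave every compact set. By \eqref{eq:segment}, this happens if and only if their limits in $\overline\Cc$ agree. So the identity map of $\Cc$ extends to a homeomorphism between the two compactifications. Let $\xi:\partial\Gamma\to\overline\Cc\cap\partial\Omega$ be its restriction to the boundary.

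Let $\eta(x)\in\Pb(V^*)$ define the unique supporting hyperplane at $\xi(x)$. By uniqueness $\eta$ is continuous and equivariant, and \eqref{eq:segment} gives (A1).

For (A2), suppose $\gamma_n\to x$ and $\gamma_n^{-1}\to y$, and let $T$ be a subsequential limit of $\rho(\gamma_n)/\norm{\rho(\gamma_n)}$. By (A3), $T$ has rank one. It maps $K$ into $K$, so $T=u\otimes f$ with $u\in K$ and $f\in K^*$. Since $f(o)>0$, we have $[u]=\lim[\gamma_no]=\xi(x)$. Next, $v=\lim\gamma_n^{-1}o/\norm{\gamma_n^{-1}o}$ spans $\xi(y)$, and by Observation~\ref{obs:cone}(3)
\[
Tv=\lim\frac{o}{\norm{\rho(\gamma_n)}\norm{\gamma_n^{-1}o}}=0 .
\]
So $f$ supports $\Omega$ at $\xi(y)$, which means $[f]=\eta(y)$. This proves Theorem~\ref{thm:converse}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\mathfrak g$ be the Lie algebra of $G$, and let $\mathfrak u$ be the nilradical of the Lie algebra of $P$. Put $k=\dim\mathfrak u$ and $W=\wedge^k\mathfrak g$, and let $e\in W$ span $\wedge^k\mathfrak u$. Define
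\[
V=\Span\{ge\otimes ge:g\in G\}\subset W\otimes W,
\]
and let $\phi:G\to\SL(V)$ be the natural representation. A Cartan involution $\theta$ of $G$ induces an inner product on $V$ for which the adjoint of $\phi(g)$ is $\phi(\theta(g))^{-1}$.

\begin{lemma}\label{lem:phi}
With the notation above, $\phi$ satisfies the hypotheses of Theorem~\ref{thm:GW} for $P$, and $\phi(G)$ preserves a proper cone.
\end{lemma}

\begin{proof}
The stabilizer of $\ell=\Rb(e\otimes e)$ is the normalizer of $\mathfrak u$, which is $P$. Taking adjoints, the stabilizer of $H=\ell^\perp$ is the opposite parabolic subgroup $\theta(P)$.

Choose $Z\in\mathfrak g$ such that $\ad Z$ is diagonalizable over $\Rb$ and $\mathfrak u$ is the sum of its positive eigenspaces. Then $\ell$ is the eigenspace of $\phi(\exp Z)$ with the largest eigenvalue. If $V_1\subset V$ is invariant, so is $V_1^\perp$, and one of the two contains $\ell$. That one is all of $V$, so $\phi$ is irreducible.

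The closed convex cone generated by the tensors $ge\otimes ge$ is invariant and spans $V$. It contains no line, because its elements are positive semidefinite.
\end{proof}

By Theorem~\ref{thm:GW}, $\rho$ is $P$-Anosov if and only if $\phi\circ\rho$ is projective Anosov. Since $\phi(G)$ preserves a properly convex domain, Theorem~\ref{thm:forward} gives (1)$\Rightarrow$(2). Theorem~\ref{thm:converse} gives (2)$\Rightarrow$(1).

Finally, the kernel of $G\to\PSL(V)$ is a closed normal subgroup contained in $P$. If $P$ contains no simple factor of $G$, this kernel is discrete, hence central, hence finite. \qed

\begin{example}\label{ex:kernel}
We show that in general it is not enough for $\rho$ itself to have finite kernel. Let $G=\PSL_2(\Rb)\times\PSL_2(\Rb)$ and $P=P_0\times\PSL_2(\Rb)$, with $P_0$ a Borel subgroup. Then $(\rho_1,\rho_2)$ is $P$-Anosov exactly when $\rho_1$ is Anosov. Suppose some irreducible $\phi$ has the property that a faithful Zariski dense $\rho$ is $P$-Anosov if and only if $\phi\circ\rho$ has regular convex cocompact image. Write $\phi$ as a tensor product of irreducible representations of the two factors, of dimensions $m$ and $n$.

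On the free group $\Fb_2=\langle s,t\rangle$, take $\rho_1$ Schottky, and take $\rho_2$ with dense image and $\rho_2(s)$ elliptic. Then $\rho=(\rho_1,\rho_2)$ is faithful, Zariski dense by Goursat's lemma, and $P$-Anosov. So $\phi\rho(\Fb_2)$ is regular convex cocompact. If $m=1<n$, this group is not discrete. If $m,n>1$, then $\phi$ is injective and $\phi\circ\rho$ is projective Anosov by Theorem~\ref{thm:converse}, although $\phi\rho(s)$ is not proximal. Hence $n=1$.

Now take a surjection $\pi:\Fb_3\to\Fb_2$ and a Schottky representation $\rho_2'$ of $\Fb_3$. Then $(\rho_1\circ\pi,\rho_2')$ is faithful and Zariski dense, and it has the same image under $\phi$ as $\rho$. It is not $P$-Anosov, since $\rho_1\circ\pi$ has infinite kernel. So no such $\phi$ exists.
\end{example}

\section{Proof of Theorem~\ref{thm:domain}}\label{sec:domain}

A metrizable continuum with more than one point that is disconnected by every pair of points is a circle \cite[Chapter IV, Theorem 12.1]{N}. So there are distinct $p,q\in\partial\Gamma$ with $\partial\Gamma\setminus\{p,q\}$ connected. Choose representatives $h_p,h_q$ of $\eta(p),\eta(q)$. By (A1) the ratio $h_p/h_q$ has constant sign on $\xi(\partial\Gamma\setminus\{p,q\})$, and we may take this sign to be positive. Then $h=h_p+h_q$ vanishes nowhere on $\xi(\partial\Gamma)$. Let $u_x\in\xi(x)$ be the vector with $h(u_x)=1$. It depends continuously on $x$, and $h_p(u_x)\ge0$ for all $x$.

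As $\partial\Gamma$ is connected, each $\rho(\gamma)$ has a unique lift of determinant $\pm1$ that sends every $u_x$ to a positive multiple of $u_{\gamma x}$. These lifts form a representation. Consider the set of $y$ for which $\eta(y)$ has a representative that is non-negative on all the $u_x$. It is closed, invariant, and contains $p$. Since $\Gamma$ acts minimally on $\partial\Gamma$, it is the whole boundary. By (A1), no $\eta(y)$ vanishes at $o=u_p+u_q$.

The numbers $h(\gamma o)/\norm{\rho(\gamma)}$ are positive, and by (A2) they do not accumulate at $0$. So they have a positive lower bound. Hence there are open neighborhoods $U$ of $o$ and $U^*$ of $h$ with $f(\gamma v)>0$ for all $v\in U$, $f\in U^*$, and $\gamma\in\Gamma$. The closed convex cone generated by $\Gamma\cdot U$ is invariant and has non-empty interior. It contains no line, because every $f\in U^*$ is non-negative on it. \qed

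\begin{thebibliography}{99}

\bibitem{BM} A.~F. Beardon and B.~Maskit, \emph{Limit points of Kleinian groups and finite sided fundamental polyhedra}, Acta Math. 132 (1974), 1--12.

\bibitem{B} Y.~Benoist, \emph{Convexes divisibles I}, in Algebraic groups and arithmetic, Tata Inst. Fund. Res., Mumbai, 2004, 339--374.

\bibitem{Bi} G.~Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957), 219--227.

\bibitem{BPS} J.~Bochi, R.~Potrie, and A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019), 3343--3414.

\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CT} R.~Canary and K.~Tsouvalas, \emph{Topological restrictions on Anosov representations}, arXiv:1904.02002.

\bibitem{DGK} J.~Danciger, F.~Gu\'eritaud, and F.~Kassel, \emph{Convex cocompact actions in real projective geometry}, arXiv:1704.08711.

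\bibitem{DR} C.~Davalo and J.~M. Riestenberg, \emph{Dirichlet domains for Anosov subgroups}, arXiv:2402.06408.

\bibitem{G} D.~Gabai, \emph{Convergence groups are Fuchsian groups}, Ann. of Math. 136 (1992), 447--510.

\bibitem{GGKW} F.~Gu\'eritaud, O.~Guichard, F.~Kassel, and A.~Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017), 485--584.

\bibitem{GW} O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012), 357--438.

\bibitem{IW} M.~Islam and T.~Weisman, \emph{Morse properties in convex projective geometry}, arXiv:2405.03269.

\bibitem{IZ} M.~Islam and A.~Zimmer, \emph{Convex co-compact representations of 3-manifold groups}, arXiv:2009.05191.

\bibitem{KLP1} M.~Kapovich, B.~Leeb, and J.~Porti, \emph{Anosov subgroups: dynamical and geometric characterizations}, Eur. J. Math. 3 (2017), 808--898.

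\bibitem{KLP2} M.~Kapovich, B.~Leeb, and J.~Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. 22 (2018), 3827--3923.

\bibitem{K} F.~Kassel, \emph{Discrete subgroups of semisimple Lie groups, beyond lattices}, arXiv:2402.16833.

\bibitem{KL} B.~Kleiner and B.~Leeb, \emph{Rigidity of invariant convex sets in symmetric spaces}, Invent. Math. 163 (2006), 657--676.

\bibitem{L} F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006), 51--114.

\bibitem{N} M.~H.~A. Newman, \emph{Elements of the topology of plane sets of points}, 2nd ed., Dover, 1992.

\bibitem{Q} J.-F. Quint, \emph{Groupes convexes cocompacts en rang sup\'erieur}, Geom. Dedicata 113 (2005), 1--19.

\bibitem{Se} A.~Selberg, \emph{On discontinuous groups in higher-dimensional symmetric spaces}, in Contributions to function theory, Tata Inst. Fund. Res., Bombay, 1960, 147--164.

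\bibitem{St} J.~Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. 88 (1968), 312--334.

\bibitem{T} P.~Tukia, \emph{Homeomorphic conjugates of Fuchsian groups}, J. Reine Angew. Math. 391 (1988), 1--54.

\bibitem{ZZ} T.~Zhang and A.~Zimmer, \emph{Regularity of limit sets of Anosov representations}, arXiv:1903.11021.

\bibitem{Z} A.~Zimmer, \emph{Projective Anosov representations, convex cocompact actions, and rigidity}, J. Differential Geom. 119 (2021), 513--586; arXiv:1704.08582.

\end{thebibliography}

\end{document}
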